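\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\qed}{\hfill $\square$\par\medskip}
\newcommand{\hb}{\bar{h}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{{\rm La}}
\newcommand{\nchn}{\binom{n}{\lfloor \frac{n}{2}\rfloor}}
\newcommand{\err}{O(n^{-1/3})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\em Proof.}}{\qed}

\begin{document}
\title{The Diamond Constant to Three Decimal Places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,\D_2)$ be the largest size of a family of subsets of
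$[n]:=\{1,\ldots,n\}$ with no four distinct members satisfying
$A\subset B\subset C$ and $A\subset B'\subset C$. The diamond problem asks
for the asymptotic value of $\La(n,\D_2)/\nchn$. The answer was long
expected to be $2$, until Tompkins used vectors over the field of order
four to obtain the lower bound $2.147908\ldots$. The best published upper
bound is $2.20711$, and even for families on three levels it is $2.15121$.
We prove the upper bound $2.1484$ for all diamond-free families. The ratio
is therefore $2.148$, to three decimal places, for all large $n$. The proof
uses no computer. It combines an induction along full chains with a count
of four-cycles, which detects in an arbitrary family the analogue of the
sets of corank two in Tompkins's construction.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family $\F\subseteq 2^{[n]}$ {\em contains} a finite poset $P$ if there is
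an order-preserving injection from $P$ into $(\F,\subseteq)$. Otherwise it
is {\em $P$-free}. Write $\La(n,P)$ for the maximum size of a $P$-free
family. Sperner~\cite{Spe} and Erd\H{o}s~\cite{Erd} found this number when
$P$ is a chain, and Katona and Tarj\'an~\cite{KatTar} began its study for
other posets. The main quantity of interest is
\[
\pi(P):=\lim_{n\to\infty}\La(n,P)\Big/\nchn ,
\]
when the limit exists.

Let $e(P)$ be the largest $k$ such that $k$ consecutive levels of a Boolean
lattice are always $P$-free. Bukh~\cite{Buk} and Griggs and Lu~\cite{GriLu}
conjectured that $\pi(P)=e(P)$. Bukh proved this for trees. Griggs, Li and
Lu~\cite{GriLiLu}, and then Griggs and Li~\cite{GriLi}, proved it for many
more posets by bounding the Lubell function. The paper~\cite{GriLi} singles
out the {\em diamond} $\D_2$, with relations $A<B<C$ and $A<B'<C$, as the
most-studied unsolved case. It suggests that the Lubell function of a
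diamond-free family may become smaller once very small and very large sets
are excluded.

Upper bounds for the diamond have come down slowly. After the bounds $2.284$
of Axenovich, Manske and Martin~\cite{AxeManMar} and $2.273$ of Griggs, Li
and Lu~\cite{GriLiLu}, Kramer, Martin and Young~\cite{KraMarYou} reached
$2.25$, which is the limit of the unrestricted Lubell function. Gr\'osz,
Methuku and Tompkins~\cite{GroMetTom} proved $(3+\sqrt2)/2<2.20711$. (The
preprint~\cite{KraMar} announced $2.206653$.) More is known for families
that use only three set sizes. For these, Manske and Shen~\cite{ManShe}
obtained $(3+2\sqrt3)/3<2.15471$, and Balogh, Hu, Lidick\'y and
Liu~\cite{BalHuLidLiu} obtained $2.15121$ by a computer calculation with
flag algebras.

The expected answer was $e(\D_2)=2$. However, Ellis, Ivan and
Leader~\cite{EllIvaLea} refuted the conjecture $\pi=e$ for Boolean lattices
of dimension at least four, by labelling the ground set with vectors over a
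finite field. Tompkins recently used such a labelling to refute it for the
diamond itself.

\begin{theorem}\label{thm:Tom}{\rm\cite{Tom}}
We have $\La(n,\D_2)\ge(\tau+o(1))\nchn$, where
\[
\tau:=2+\frac{29}{135}\prod_{i\ge1}(1-4^{-i})=2.147908\ldots .
\]
\end{theorem}

We show that no construction, on any number of levels, can improve this
constant by as much as $0.0005$.

\begin{theorem}\label{thm:main}
We have
\[
\La(n,\D_2)\le\left(2.1484+\err\right)\nchn .
\]
\end{theorem}

So every limit point of $\La(n,\D_2)/\nchn$ lies in $[2.1479,\,2.1484]$.
This interval is more than a hundred times shorter than the one known
before, and Tompkins's families are within a factor $1.00023$ of the maximum
for large $n$. The theorem is new even for families on three levels. We do
not determine the constant exactly, though we conjecture that it is $\tau$.

The proof is guided by the lower bound. Put $k=\lfloor n/2\rfloor$ and label
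$[n]$ with random vectors in $\mathbb{F}_4^k$. Tompkins takes the
$(k-1)$-sets of rank $k-1$, the $k$-sets of rank less than $k$, and the
$(k+1)$-sets of rank other than $k-1$. A $k$-set of rank $k-2$ is wasteful,
since most full chains through it meet the family only once. Such a set
arises from a basis by exchanging two elements for two others, when none of
the four single exchanges gives a basis. This description makes sense
without vectors. We show that every large diamond-free family has many such
double exchanges, and that they force essentially the same waste.

Section~\ref{sec:lub} sets up the notation. Section~\ref{sec:min} proves an
inequality for the chains above a minimal member, which allows us to handle
arbitrarily many levels. It uses the partition of chains by their least
member from~\cite{GriLiLu,GriLi}. The idea of inducting upward from that
member, while keeping track of chains that miss the maximal members, is due
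to Gr\'osz, Methuku and Tompkins~\cite{GroMetTom}. Section~\ref{sec:mid}
treats the chains through a member that is neither minimal nor maximal, in
the spirit of the degree counts for three levels
in~\cite{AxeManMar,ManShe}. Section~\ref{sec:rec} contains the main new
step, the analysis of double exchanges. The pieces are assembled in
Section~\ref{sec:proof}, and we close with open problems.

\section{The Lubell Function and Four Local Parameters}\label{sec:lub}

Let $\C$ be a uniformly random full chain in $2^{[n]}$. It passes through a
set $S$ with probability $w(S):=1/\binom{n}{|S|}$. The {\em Lubell function}
of $\F$ (see~\cite{Lub,GriLiLu}) is
\[
\hb(\F):=\E|\F\cap\C|=\sum_{S\in\F}w(S)\ge|\F|\Big/\nchn .
\]

From now on, $n$ is large and $\F$ is a diamond-free family all of whose
members have size within $n^{2/3}$ of $n/2$. The word {\em member} always
refers to $\F$. Every set we sum over has size within $n^{2/3}+O(1)$ of
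$n/2$, and these sets have total weight $O(n^{2/3})$. Hence errors of
$O(1/n)$ at each set add up to $\err$. All implied constants are absolute.
We write $S+x$ and $S-x$ for adding and deleting an element, and
$t_+:=\max\{t,0\}$.

A {\em minimal set} is a minimal member, a {\em maximal set} is a maximal
member, and a {\em middle set} is a member that is neither. A chain of four
members contains a diamond. So the middle sets form an antichain, every
member properly below a middle set is minimal, and every member properly
above one is maximal.

Let $\F^+$ consist of the sets that contain a member, and let $\F^-$ consist
of the sets contained in a member. We will repeatedly use the following
form of diamond-freeness:
\begin{equation}\label{eq:free}
\text{if $B,B'$ are incomparable members, then }
B\cap B'\notin\F^+\text{ or }B\cup B'\notin\F^- .
\end{equation}
For any set $S$, define
\begin{align*}
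\alpha(S)&:=\text{the proportion of $x\in S$ such that $S-x$ is a minimal set},\\
\gamma(S)&:=\text{the proportion of $y\notin S$ such that $S+y$ is a maximal set},\\
p(S)&:=\text{the proportion of $x\in S$ such that $S-x\notin\F^+$},\\
q(S)&:=\text{the proportion of $y\notin S$ such that $S+y\notin\F^-$}.
\end{align*}
The {\em dual} of a definition or statement is obtained by complementing all
sets. This exchanges $\alpha$ with $\gamma$, and $p$ with $q$. For
orientation, a typical $k$-set of rank $k-1$ in Tompkins's family has
$p,q\approx1/4$ and $\alpha,\gamma\approx3/4$.

We need one convention for double counting. A {\em configuration}
$(T;z_1,\ldots,z_j)$ is a set $T$ with a list of distinct elements outside
it. Its {\em weight} is $|T|!\,(n-|T|-j)!/n!$, the probability that $\C$
passes through $T$ and then adds $z_1,\ldots,z_j$ in order. Suppose that
$T\subseteq S\subseteq T+z_1+\cdots+z_j$. Then this weight also equals
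$w(S)$ times the probability of obtaining the $z_i$ by sampling without
replacement, from $S$ for those in $S$ and from its complement for the
others. We call this {\em viewing the configuration from $S$}.

The following constants are fixed throughout:
\[
g:=0.1484,\qquad u:=g/2=0.0742,\qquad \mu:=0.1254,\qquad \nu:=2.04 .
\]
Note that $u-\frac1{16}=0.0117$ and $\frac{9}{16}\nu=1.1475<1+g$.

\section{Chains Above a Minimal Set}\label{sec:min}

For $s\in[0,1]$, let
\[
v(s):=1-(1-6s)_+^2,\qquad
r(s):=\begin{cases}(1-s)(12-36s)& s\le 1/6,\\ (1-s)/s& s\ge1/6.\end{cases}
\]
The function $v$ is nondecreasing. The function $r$ is decreasing and
Lipschitz, with values in $[0,12]$. They are related by
\begin{equation}\label{eq:rv}
s\,r(s)=(1-s)v(s).
\end{equation}
Since $v(s)/s=\max_{0\le m\le6}(2m-m^2s)$ for $s>0$, and $v\le1$, we also have
\begin{equation}\label{eq:tangent}
r(s)\ge 2m-1-m^2s\qquad(0\le m\le 6).
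\end{equation}

\begin{lemma}\label{lem:v}
For all $s,s'\in[0,1]$,
\[
v(s')\le s+s'\bigl(r(s)+14\min\{s,1-s\}\bigr).
\]
\end{lemma}

\begin{proof}
Put $b=r(s)+14\min\{s,1-s\}$. We first check that $b+12\sqrt s\ge12$.
For $s\le1/6$, we have $b=12-34s+36s^2$ and
$\sqrt s\,(34-36s)\le28/\sqrt6<12$.
For $1/6\le s\le1/4$, concavity gives $\sqrt s\ge0.22+1.1s$, so
\[
b+12\sqrt s\ge 1/s+27.2s+1.64\ge2\sqrt{27.2}+1.64>12 .
\]
For $1/4\le s\le1/2$, we have $b\ge2\sqrt{14}-1>6$ and $12\sqrt s\ge6$.
For $s\ge1/2$, use $b\ge14(1-s)$ and $\sqrt s\ge s$.

If $s'\le1/6$, it follows that
$s+s'b\ge s+12s'-12s'\sqrt s\ge12s'-36s'^2=v(s')$.
The case $s'>1/6$ follows from the case $s'=1/6$.
\end{proof}

We now give each full chain an {\em upper score} $Z^+$. If the chain
contains no minimal set, then $Z^+:=0$. Otherwise, let $A$ be its minimal
set, and let $A_1\subset A_2$ be the next two sets on the chain. If the
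chain contains a middle set $B$, put
\[
Z^+:=\begin{cases} r(q(B))/16&\text{if }B=A_1,\\
u\bigl(r(q(B))-1\bigr)&\text{if }B\ne A_1.\end{cases}
\]
If it contains no middle set, use the first of these cases that applies:
\[
Z^+:=\begin{cases}0&\text{if $A_1$ is not properly contained in a member},\\
-u&\text{if the chain contains a maximal set, or $A_2\notin\F^-$},\\
-15u&\text{otherwise}.\end{cases}
\]
The {\em lower score} $Z^-$ is defined dually.

\begin{proposition}\label{prop:score}
We have
\[
\E Z^+\le-0.0117\sum_{S\notin\F}w(S)\,\alpha(S)\,v(\gamma(S))+\err .
\]
\end{proposition}

\begin{proof}
Fix a minimal set $A$. Call $T\supseteq A$ {\em free} if $T$ is properly
contained in a member and there is no member $B$ with
$A\subsetneq B\subseteq T$. For free $T$, each $y\notin T$ is of exactly one
of four types:
\begin{itemize}
\item {\em open}, if $T+y$ is free;
\item {\em new}, if $T+y$ is a middle set;
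\item {\em terminal}, if $T+y$ is a maximal set or $T+y\notin\F^-$;
\item {\em old}, if $T+y\in\F^-\setminus\F$ and $T+y$ is not free.
\end{itemize}
Let $\beta,\chi,\rho$ be the proportions of new, terminal and old elements.
Put $s=s(T):=\beta+\chi+\rho$ and $s'=s'(T):=\chi+\rho$.

If $y$ is new or old, then $T+y$ contains a middle set that contains $A+y$.
This has two consequences.

(a) If $y\ne y'$ and neither is open, then $T+y+y'\notin\F^-$. This is clear
if one of them is terminal. Otherwise we have two distinct middle sets
above $A$, and (\ref{eq:free}) applies.

(b) If $y'$ is open, then $s'(T+y')\ge s(T)$. Indeed, if $y$ is not open at
$T$, then $T+y'+y$ either lies outside $\F^-$ or properly contains a middle
set above $A$. So $y$ is terminal or old at $T+y'$.

For free $T\ne A$, continue a chain upward from $T$ at random. Award it
$r(q(B))-1$ if it meets a middle set $B$. If it meets none, award it $-1$
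when it meets a maximal set or leaves $\F^-$ at its first step, and $-15$
otherwise. Let $V(T)$ be the expected award. We claim that
\begin{equation}\label{eq:V}
V(T)\le-v(s'(T))+\err .
\end{equation}
We use downward induction on $|T|$. Each step adds an error of $O(1/n)$,
and there are $O(n^{2/3})$ steps, so we suppress these errors.

Condition on the first element $y$ added to $T$. If $y$ is new, then
$q(T+y)\ge s$ by (a), and the award is at most $r(s)-1$. If $y$ is terminal,
the award is $-1$. If $y$ is old, the chain cannot meet a middle set, and by
(a) it leaves $\F^-$ at its second step with probability at least $s$. The
expected award is then at most $-1-14s$. If $y$ is open, the award is the
same as the award from $T+y$, except that it is lower by $14$ when the second
step leaves $\F^-$. That has probability at least $\chi$, so by (b) and
induction the expected award is at most $-v(s)-14\chi$. Altogether, by
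(\ref{eq:rv}),
\begin{align*}
V(T)&\le\beta r(s)-s-14\rho s-(1-s)\bigl(v(s)+14\chi\bigr)\\
&=-s-s'r(s)-14\bigl(\rho s+\chi(1-s)\bigr).
\end{align*}
Lemma~\ref{lem:v} shows that this is at most $-v(s')$, which proves
(\ref{eq:V}).

Now condition on $A\in\C$. Suppose that $A$ is free, and put $s=s(A)$. No
element is old at $A$, and terminal elements give $Z^+=0$. By (a), the new
elements contribute at most $s\,r(s)/16$ to the expectation of $Z^+$. If
$S=A+y$ is free, then $s'(S)\ge\max\{s,\gamma(S)\}$. So the chains through
$A$ and $S$ have average score
\[
uV(S)\le-\tfrac1{16}v(s)-0.0117\,v(\gamma(S)).
\]
The open elements have proportion $1-s$. Hence, by (\ref{eq:rv}), the terms
$-v(s)/16$ cancel the contribution of the new elements. Every nonmember
$A+y$ with $\gamma(A+y)>0$ is free, so
\[
\E(Z^+\mid A\in\C)\le-\frac{0.0117}{n-|A|}
\sum_{y\notin A:\;A+y\notin\F}v(\gamma(A+y))+\err .
\]
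If $A$ is not free, the score and the sum are both zero. Multiply by $w(A)$
and sum over the antichain of minimal sets to finish the proof.
\end{proof}

Define the {\em balance} of the chain $\C$ by
\[
Y:=2+g-|\F\cap\C|+Z^++Z^-,
\]
and put
\[
Q:=0.0117\sum_{S\notin\F}w(S)\bigl(\alpha(S)v(\gamma(S))+\gamma(S)v(\alpha(S))\bigr).
\]
Proposition~\ref{prop:score} and its dual give
\begin{equation}\label{eq:reduce}
\hb(\F)\le 2+g-(\E Y+Q)+\err .
\end{equation}
It remains to show that $\E Y+Q\ge-\err$.

\section{Chains Through a Middle Set}\label{sec:mid}

Let
\[
\varphi(s):=1-r(s)/16,\qquad \psi(s):=1+u-u\,r(s).
\]
Both functions are positive and increasing. Explicitly,
$\varphi(s)=\frac14+3s-\frac94s^2$ for $s\le1/6$, and
$\varphi(s)=\frac{17}{16}-\frac1{16s}$ for $s\ge1/6$. We also define
\[
L(p,q):=\nu\min\left\{p^2q^2,\tfrac9{16}pq\right\},\qquad
\Gamma(z):=\mu\min\left\{z,\left(\tfrac9{16}\right)^{1/4}z^{3/4}\right\}.
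\]
The function $\Gamma$ is increasing and concave, with $\Gamma(0)=0$ and
slope at most $\mu$. In the next section, $\Gamma$ will measure how many
double exchanges a middle set helps to create, and $L$ will bound how many
can end at it. The following elementary lemma contains most of the
arithmetic in the paper.

\begin{lemma}\label{lem:ineq}
Let $p,q,\alpha,\gamma,\xi,\eta\ge0$ satisfy $p+\alpha+\xi=q+\gamma+\eta=1$.
Put $L=L(p,q)$ and
\[
G:=1+g-\alpha\varphi(q)-\xi^2\psi(q)-\gamma\varphi(p)-\eta^2\psi(p).
\]
Then
\begin{description}
\item{(i)} $G+\Gamma(\alpha\gamma)\ge0$;
\item{(ii)} $G+\Gamma(\alpha\gamma)\ge L$, if $\alpha+\gamma\le1.36$;
\item{(iii)} $G\ge L$, if $\alpha+\gamma\le1.12$.
\end{description}
\end{lemma}

\begin{proof}
Write $a=1-p$, $c=1-q$ and $\sigma=p+q$. Note that $L\le0.1275\sigma^4$. Put
\[
G_0:=1+g-a\varphi(q)-c\varphi(p),\qquad d:=L-G_0 .
\]
For fixed $p$ and $q$, the difference $G-L$ is the concave function
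\begin{equation}\label{eq:H}
H(\xi,\eta):=-d+\bigl(\varphi(q)\xi-\psi(q)\xi^2\bigr)
+\bigl(\varphi(p)\eta-\psi(p)\eta^2\bigr)
\end{equation}
on $[0,a]\times[0,c]$. We study the corner $(0,0)$, then the other three
corners, and then interpolate.

\medskip\noindent
{\bf Step 1.} {\em If $d>0$, then $p,q>1/12$, $\sigma<0.8$, and}
\begin{equation}\label{eq:three}
\begin{gathered}
d\le0.24(0.88-\sigma),\qquad G_0+\Gamma(ac)\ge0,\\
d\le\Gamma(ac)+0.24(0.64-\sigma)_+ .
\end{gathered}
\end{equation}

{\em Case $\sigma\ge1$.} Here $G_0\ge\sigma-1+g$. By convexity and a check
at the endpoints, this is at least $0.1275\sigma^4$ on $[1,\frac32]$ and at
least $1.1475\sigma^2/4$ on $[\frac32,2]$. So $d\le0$.

{\em Case $p,q\le1/6$.} Since $\varphi'\ge9/4$ on $[0,\frac16]$, the sum
$a\varphi(q)+c\varphi(p)$ increases in both variables. Thus
$G_0\ge1+g-\frac{55}{48}>0.002>\nu/6^4\ge L$, and again $d\le0$.

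{\em Case $p,q\ge1/6$ and $\sigma\le1$.} Put $\delta=\sigma-\frac12$. Using
$pq\le\sigma^2/4$, we get
\begin{equation}\label{eq:G0}
G_0=g-1+\frac{17\sigma}{16}+\frac{\sigma(1-\sigma)}{16pq}
\ge f(\sigma):=\frac{\delta^2}{\sigma}+\frac{\delta}{16}-0.07035 .
\end{equation}
The function $f(\sigma)-0.1275\sigma^4$ is positive at $0.8$. It increases
on $[0.8,1]$, where $f'\ge0.67$. So we may assume that $\sigma<0.8$, and
hence $|\delta|\le0.3$. Expanding in $\delta$ gives
\[
\sigma\bigl(f(\sigma)+0.24(0.88-\sigma)\bigr)=0.010425-0.0679\delta+0.8225\delta^2
\]
and $0.1275\sigma^5\le0.004+0.04|\delta|+0.29\delta^2$. The difference is at
least $0.0064-0.108|\delta|+0.53\delta^2$, which has negative discriminant.
This proves the first inequality in (\ref{eq:three}).

For fixed $\sigma$, we have $ac=1-\sigma+pq$, and the derivative of $G_0$
with respect to $pq$ is at most $-(1-\sigma)/\sigma^3<-\mu$. So
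$G_0+\Gamma(ac)$ is least when $p=q$. In that case
$ac=(\frac34-\frac\delta2)^2\ge\frac9{16}-\frac34\delta$. Now
$\Gamma(z)=\mu z$ for $z\le\frac9{16}$, and by concavity
$\Gamma(z)\ge\frac\mu2(z+\frac9{16})$ for $\frac9{16}\le z\le1$. With
(\ref{eq:G0}), this yields
\[
G_0+\Gamma(ac)\ge J:=\frac{\delta^2}{\sigma}-0.032|\delta|+0.00018 .
\]
We have $J\ge0$, because $\delta^2/\sigma\ge1.5\delta^2$ when
$\sigma\le2/3$, and $\delta/\sigma\ge1/4$ otherwise. This is the second
inequality.

For the third, we show that $0.1275\sigma^4\le J+0.24(0.64-\sigma)_+$. If
$\sigma\le0.57$, the left side is below $0.014<0.24\cdot0.07$. If
$0.57\le\sigma\le0.64$, then
\[
0.1275\sigma^4-0.24(0.64-\sigma)\le0.31(\delta-0.07)\le1.5\delta^2-0.032\delta\le J.
\]
Here the first step follows from convexity and the second from a negative
discriminant. On $[0.64,0.8]$, both $\delta/\sigma$ and $\delta^2/\sigma^5$
increase, and their values at $0.64$ give
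$J\ge0.85\delta^2/\sigma\ge0.85\cdot0.18\sigma^4\ge0.1275\sigma^4$.

{\em Case $p\le1/6\le q$.} Up to symmetry, this is the last case. By
(\ref{eq:tangent}), $\varphi(p)\le\frac5{16}+\frac94p$, with equality at
$p=1/6$. Fix $q$ and substitute this bound into $G_0$. We obtain a linear
function $\widetilde G(p)\le G_0$, and a concave function
$\widetilde H(p):=\widetilde G(p)-\nu p^2q^2\le-d$. Both bounds are exact at
$p=1/6$. By the AM--GM inequality,
\begin{align*}
\widetilde H(0)&=-0.2266+\frac1{16q}+\frac{5q}{16}>0,\\
\widetilde H(\tfrac1{12})&\ge-0.326+\frac{11}{192q}+0.485q>0 .
\end{align*}
So $d\le0$ for $p\le1/12$. For $1/12\le p\le1/6$, concavity gives
\[
d(p,q)\le\max\{0,d(\tfrac16,q)\},\qquad G_0(p,q)\ge\min\{0,G_0(\tfrac16,q)\}.
\]
Lowering the first coordinate from $1/6$ to $p$ decreases $\sigma$ and
increases $ac$. Thus the claim for $(p,q)$ follows from the claim for
$(\frac16,q)$, which we have proved.

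\medskip\noindent
{\bf Step 2.} {\em The values $H(a,0)$, $H(0,c)$ and $H(a,c)$ are
nonnegative.}

By (\ref{eq:tangent}), $\psi(q)\le1+g-2um+um^2q$ for $0\le m\le6$. Also,
$L\le\nu p^2q$. Hence
\begin{equation}\label{eq:corner}
H(a,0)\ge(1+g)(1-a^2)+2uma^2-\varphi(p)+q\bigl(\varphi(p)-\nu p^2-um^2a^2\bigr).
\end{equation}

If $p\le1/6$, choose $m$ to make the coefficient of $q$ vanish. Then
$0<m<4$, and the right side of (\ref{eq:corner}) equals
\[
2(1-p)\sqrt{u(0.25+3p-4.29p^2)}-(0.25+0.7032p-1.1016p^2).
\]
The square of the first term exceeds the square of the second by at least
\[
0.0117+0.39p-2.93p^2+4.98p^3-2.49p^4\ge0.0117+p(0.39-2.93p+4.5p^2)>0 .
\]

If $1/6\le p\le0.4$, take $m=2.9/a$. The right side of (\ref{eq:corner}) is
linear in $q$. At $q=1$ it is at least $-0.194+1.866p-3.189p^2$, which is
concave and positive at $p=1/6$ and $p=0.4$. At $q=0$ it equals
\[
-0.63214+1.86644p-1.1484p^2+\frac1{16p}.
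\]
This increases on $[\frac14,0.4]$. On $[\frac16,\frac14]$ we have
$p^2\le\frac5{12}p-\frac1{24}$, so it is at least
$-0.585+1.38p+\frac1{16p}$, which is positive by AM--GM.

Next observe that $\psi\le(1+u)\varphi$ and $0.93(1+u)<1$. So (\ref{eq:H})
shows that
\begin{equation}\label{eq:dom}
H(a,\eta)\ge H(0,\eta)\qquad\text{if }p\ge0.07 .
\end{equation}
Let $p\ge0.4$. If $\sigma\ge0.8$, then $H(a,0)\ge-d\ge0$ by Step 1.
Otherwise $L\le0.0523$, and the bound $\psi(q)\le0.258+2.6712q$, from $m=6$,
gives
\[
H(a,0)\ge1+g-0.36(0.258+2.6712q)-(1-q)-0.0523>0 .
\]

So $H(a,0)\ge0$ in all cases, and $H(0,c)\ge0$ by symmetry. If $p$ or $q$ is
at least $0.07$, then $H(a,c)\ge0$ follows from (\ref{eq:dom}) or its
symmetric version. Otherwise $\psi(p),\psi(q)\le0.445$, and
$H(a,c)\ge1+g-0.89-L>0$.

\medskip\noindent
{\bf Step 3.} All three assertions hold when $H(\xi,\eta)\ge0$. By concavity
and Step 2, we may therefore assume that $d>0$. Put $x=\xi/a$ and
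$y=\eta/c$. The inequality $H(a,0)\ge0$ says that
$\psi(q)a^2\le\varphi(q)a-d$. Thus
\[
\varphi(q)\xi-\psi(q)\xi^2\ge dx+\bigl(\varphi(q)-d/a\bigr)\xi(1-x)\ge dx+0.24\,\xi(1-x),
\]
since Step 1 gives $\varphi(q)\ge\varphi(\frac1{12})>0.48$ and $d\le0.24a$.
The same argument applies to $\eta$. With $\theta:=1-x-y$, we obtain
\[
H(\xi,\eta)\ge-\theta d+0.24\bigl(\xi(1-x)+\eta(1-y)\bigr).
\]
We are done if $\theta\le0$. Otherwise, as
$\alpha\gamma=ac(1-x)(1-y)\ge\theta ac$ and $\Gamma$ is concave,
\[
G-L\ge\theta\bigl(0.24(\xi+\eta)-d\bigr),\qquad
\Gamma(\alpha\gamma)\ge\theta\,\Gamma(ac).
\]
In particular, $G+\Gamma(\alpha\gamma)\ge\theta(G_0+\Gamma(ac))\ge0$, which
is (i). Since $\xi+\eta=2-\alpha-\gamma-\sigma$, the third and first
inequalities in (\ref{eq:three}) give (ii) and (iii), respectively.
\end{proof}

Call a middle set $B$ {\em heavy} if $\alpha(B)+\gamma(B)>1.12$, and
{\em central} if $\alpha(B)+\gamma(B)>1.36$. Write $L(B):=L(p(B),q(B))$ and
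$\Gamma(B):=\Gamma(\alpha(B)\gamma(B))$.

\begin{corollary}\label{cor:mid}
The chains that contain a middle set contribute at least
\[
\sum_{\substack{B\ {\rm middle,}\\ {\rm not\ central}}}w(B)L(B)
-\sum_{B\ {\rm heavy}}w(B)\Gamma(B)
\]
to $\E Y$.
\end{corollary}

\begin{proof}
Condition on $\C$ passing through a middle set $B$ with parameters
$p,q,\alpha,\gamma$. Put $\xi=1-p-\alpha$ and $\eta=1-q-\gamma$. With
probability $\alpha$, the set just below $B$ is a member, and this member
together with $Z^+$ contributes $-\varphi(q)$ to $Y$. If instead the chain
has a member further below $B$, the contribution is $-\psi(q)$. In that case,
let $x,x'$ be the first two elements deleted from $B$. Both $B-x$ and $B-x'$
lie in $\F^+\setminus\F$, so this case has probability at most $\xi^2$. The
dual statements hold above $B$. Hence $\E(Y\mid B\in\C)\ge G$, and
Lemma~\ref{lem:ineq} applies.
\end{proof}

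\section{Rectangles and Gaps}\label{sec:rec}

For a heavy set $B$, let
\[
\kappa(B):=\min\left\{1,\left(\frac{9}{16\,\alpha(B)\gamma(B)}\right)^{1/4}\right\},
\]
so that $\Gamma(B)=\mu\,\alpha(B)\gamma(B)\kappa(B)$.

A {\em rectangle} is a configuration $(T;x,x',y,y')$ in which the four sets
\[
T+x+y,\quad T+x+y',\quad T+x'+y,\quad T+x'+y'
\]
are heavy, and the four sets
\[
T+x,\quad T+x',\quad T+x+x'+y,\quad T+x+x'+y'
\]
are members. Its {\em source} is $S=T+x+x'$, its {\em target} is $R=T+y+y'$,
and its {\em value} is $\kappa(T+x+y)^4\le1$. Let $\Omega$ be the sum of
weight times value over all rectangles. Rectangles are the double exchanges
of the introduction: there the source is a basis and the target has rank
$k-2$. In any rectangle, (\ref{eq:free}) shows that
\begin{equation}\label{eq:holes}
R-y,\ R-y'\notin\F^+\qquad\text{and}\qquad R+x,\ R+x'\notin\F^- .
\end{equation}

We first show that there are many rectangles.

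\begin{proposition}\label{prop:count}
We have
\[
\sum_{B\ {\rm heavy}}w(B)\Gamma(B)\le\nu\,\Omega+Q+\err .
\]
\end{proposition}

\begin{proof}
For a set $S$, define a matrix $K_S$ with rows $x\in S$ and columns
$y\notin S$. Let $K_S(x,y)=\kappa(S-x+y)$ if $S-x$ and $S+y$ are members and
$S-x+y$ is heavy, and let $K_S(x,y)=0$ otherwise. If $S\in\F$, then $K_S=0$
by diamond-freeness. Let $e_S$ be the average entry. Let $t_S$ be the
average of
\[
K_S(x,y)K_S(x,y')K_S(x',y)K_S(x',y')
\]
over independent choices of $x,x',y,y'$.

Viewing $(S-x;x,y)$ first from $S$ and then from $S-x+y$, we see that
\[
\mu\sum_{S\notin\F}w(S)e_S=\sum_{B\text{ heavy}}w(B)\Gamma(B).
\]
A product of four entries is at most the mean of their fourth powers. The
terms with $x=x'$ or $y=y'$ contribute $O(1/n)$ to $t_S$. So, by symmetry,
$\sum_Sw(S)t_S\le\Omega+\err$. It now suffices to prove that
\begin{equation}\label{eq:C4}
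\mu e_S-\nu t_S\le0.0117\bigl(\alpha v(\gamma)+\gamma v(\alpha)\bigr),
\end{equation}
where $\alpha=\alpha(S)$ and $\gamma=\gamma(S)$.

The matrix $K_S$ is supported on a proportion $\alpha$ of its rows and a
proportion $\gamma$ of its columns. In particular, $e_S\le\alpha\gamma$. If
$\alpha$ or $\gamma$ is at most $1/30$, the right side of (\ref{eq:C4}) is at
least $0.0117\cdot10.8\,\alpha\gamma\ge\mu e_S$. Otherwise, two applications
of the Cauchy--Schwarz inequality give the usual four-cycle bound
$t_S\ge e_S^4/(\alpha\gamma)^2$. Maximizing over $e_S$, we find
\[
\mu e_S-\nu t_S\le\frac{3\mu}4\left(\frac{\mu}{4\nu}\right)^{1/3}(\alpha\gamma)^{2/3}
\le0.0234\,(\alpha\gamma)^{2/3},
\]
because $\mu/(4\nu)<0.2487^3$. Finally, $v(s)\ge s^{1/3}$ on
$[\frac1{30},1]$. This is clear for $s\ge1/6$, and on $[\frac1{30},\frac16]$
the linear function $12-36s$ exceeds the convex function $s^{-2/3}$ at both
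endpoints. By AM--GM,
$\alpha v(\gamma)+\gamma v(\alpha)\ge2(\alpha\gamma)^{2/3}$, and
(\ref{eq:C4}) follows.
\end{proof}

Next we bound $\Omega$ from above. Write $\Omega=\Omega_0+\Omega_1+\Omega_2$,
according to whether the target is not a middle set, is a middle set that is
not central, or is central.

For three consecutive sets $R-y'\subset R\subset R+x$, define their
{\em load} to be $\nu$ times the average, over $y\in R-y'$ and
$x'\notin R+x$, of the value of $(R-y-y';x,x',y,y')$. A configuration that
is not a rectangle has value $0$. If the three sets lie on a full chain, we
say that the chain carries this load {\em at $R$}. Viewing rectangles from
their targets, we see that $\nu\Omega$ is the expected total load on $\C$.

\begin{lemma}\label{lem:load}
Loads have the following properties.
\begin{description}
\item{(i)} For a middle set $R$, the average load at $R$ of the chains
through $R$ is at most $L(R)+O(1/n)$.
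\item{(ii)} Suppose that a chain carries positive load at a set $R$ that is
not a middle set. Then it contains no middle set, and its total load is at
most $Y+O(1/n)$.
\end{description}
\end{lemma}

\begin{proof}
The sets $R-y'$, $R$ and $R+x$ determine $B=R-y'+x=T+x+y$. To complete a
rectangle, $B$ must be heavy, and $B-y$ and $B+x'$ must be members. So each
load is at most
\begin{equation}\label{eq:load}
\nu\,\kappa(B)^4\alpha(B)\gamma(B)+O(1/n)\le\tfrac9{16}\nu+O(1/n).
\end{equation}
By (\ref{eq:holes}), the load at $R$ is positive for at most a proportion
$p(R)q(R)$ of the pairs $(y',x)$, and it is always at most
$\nu p(R)q(R)+O(1/n)$. With (\ref{eq:load}), this proves (i).

For (ii), the set before $R$ is outside $\F^+$, and the set after $R$ is
outside $\F^-$. So the chain has no member except possibly $R$, both of its
scores vanish, and $Y\ge1+g$. If there is no other positive load on the
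chain, we are done by (\ref{eq:load}).

Suppose that the chain carries positive loads at two sets $R\subset R'$. The
set after $R$ lies in $\F^+$ and the set before $R'$ does not, so
$|R'|=|R|+1$. Thus there are exactly two such sets. The chain has no member,
and $Y=2+g$. Let $\beta$ be the proportion of members among the sets
covering $R$. Let $\beta'$ be the proportion of members among the sets
covered by $R'$. To complete a rectangle at $R$, we need $R'-y\in\F$ and
$R+x'\notin\F$. To complete one at $R'$, we need $R'-y\notin\F$ and
$R+x'\in\F$. Up to $O(1/n)$, the total load is therefore at most
\[
\nu\bigl(\beta'(1-\beta)+(1-\beta')\beta\bigr)\le\nu<2+g,
\]
as required.
\end{proof}

It remains to deal with central targets, for which Corollary~\ref{cor:mid}
provides nothing. In the vector model, linear algebra prevents a target from
having rank $k-1$. In a general family a target may be central, but we show
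that this forces other chains to have large balance.

An {\em upper gap} is a triple of consecutive sets $X\subset X'\subset X''$
such that $X\notin\F^+$, $X'\in\F^+\setminus\F$, and $X''$ is a maximal set.
A {\em lower gap} is defined dually. On a chain through an upper gap, the
only member is $X''$, which is not minimal. Its scores are $Z^+=0$ and
$Z^-=-u$. So every chain through a gap of either kind has no middle set, and
has balance
\begin{equation}\label{eq:gapY}
Y=1+g-u=1.0742 .
\end{equation}
By looking at the two neighbors of its only member, we see that such a chain
contains only one gap, and that it carries no load. Let $\Phi^+$ and
$\Phi^-$ be the probabilities that $\C$ contains an upper gap and a lower
gap, respectively.

\begin{lemma}\label{lem:gap}
We have $\nu\,\Omega_2\le1.03\,(\Phi^++\Phi^-)+\err$.
\end{lemma}

\begin{proof}
Consider a rectangle $(T;x,x',y,y')$ with central target $R$. Put $B=T+x+y$
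and
\[
s^+:=2-\gamma(R)-\gamma(B),\qquad s^-:=2-\alpha(R)-\alpha(B).
\]
As $R$ is central and $B$ is heavy, $s^++s^-<1.52$. Let
$\omega(s):=\min\{1,(0.76/s)^2\}$, with $\omega(0)=1$. We claim that
\begin{equation}\label{eq:sides}
(1-s^+)_+\,\omega(s^+)+(1-s^-)_+\,\omega(s^-)\ge0.442 .
\end{equation}
Without the factors $\omega$, the left side would be at least $0.48$. At
most one of $s^+,s^-$ exceeds $0.76$, and for $0.76\le s\le1$ the loss is
\[
(1-s)(1-\omega(s))=(1-s)(s-0.76)\,\frac{s+0.76}{s^2}\le0.12^2\cdot\frac2{0.76}<0.038 .
\]
This proves (\ref{eq:sides}).

An {\em extension} of the rectangle is a configuration $(T;x,x',y,y',z)$ such
that $R+z$ and $B+z$ are members. They are then maximal sets. A proportion
at least $(1-s^+)_+-O(1/n)$ of the available elements $z$ give extensions.
In every extension, at least one of the following is an upper gap:
\[
\begin{array}{llll}
\text{(I)}& T+z,& T+z+x,& B+z;\\
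\text{(II)}& T+y,& T+y+z,& R+z;\\
\text{(III)}& T+y',& T+y'+z,& R+z.
\end{array}
\]
To see this, note that $T+z+x$ contains the member $T+x$. It is not itself a
member, or it would form a diamond with $T+x$, $B$ and $B+z$. So (I) is a
gap if $T+z\notin\F^+$. If $T+z\in\F^+$, then $T+y+z$ and $T+y'+z$ lie in
$\F^+$, and by (\ref{eq:free}) they are not both members. By
(\ref{eq:holes}), either (II) or (III) is then a gap.

Count each extension with its weight multiplied by $\omega(s^+)$. We bound
the total for each of the three forms by viewing the extension from the
second set of its gap.

For (I), first choose $x$ and $y$, which specifies the gap. Then choose $z$,
which determines $T$ and $B$. The element $y'$ must satisfy
$B+y'=R+x\notin\F^-$, so it lies in a set of proportion at most
$1-\gamma(B)$. Once $y'$ is chosen, $R$ is determined, and by
(\ref{eq:holes}) $x'$ lies in a set of proportion at most $1-\gamma(R)$. For
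every such $R$,
\[
\omega(s^+)(1-\gamma(B))(1-\gamma(R))\le\omega(s^+)\frac{(s^+)^2}4\le\frac{0.76^2}4=0.1444 .
\]
So the total for (I) is at most $0.1444\,\Phi^++O(1/n)$.

For (II), first choose $z$ and $y'$. This specifies the gap and determines
$R$. By (\ref{eq:holes}), the remaining elements $y,x,x'$ complete a
rectangle with probability at most $p(R)q(R)^2+O(1/n)$. Since $R$ is
central, $p(R)+q(R)<0.64$, and so
$p(R)q(R)^2\le\frac4{27}\cdot0.64^3<0.039$. The total for (II) is thus at
most $0.039\,\Phi^++O(1/n)$. The same holds for (III).

It follows that the sum of weight times $(1-s^+)_+\,\omega(s^+)$, over all
rectangles with central target, is at most $0.2224\,\Phi^++\err$.
Complementation takes rectangles to rectangles and targets to targets, so
the dual bound holds for $s^-$ and $\Phi^-$. Add the two bounds, and use
(\ref{eq:sides}) and the fact that values are at most $1$. We get
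\[
0.442\,\Omega_2\le0.2224\,(\Phi^++\Phi^-)+\err .
\]
As $2.04\cdot0.2224/0.442<1.03$, the lemma follows.
\end{proof}

\section{The Upper Bound}\label{sec:proof}

\begin{theorem}\label{thm:lubell}
If $\F\subseteq2^{[n]}$ is diamond-free and all its members have size within
$n^{2/3}$ of $n/2$, then $\hb(\F)\le2.1484+\err$.
\end{theorem}

\begin{proof}
First we check that $Y\ge0$ on every chain with no middle set. If the chain
has two members, one is minimal and the other is maximal. Both scores are
then at least $-u$, so $Y\ge g-2u=0$. If it has one member, at most one score
is nonzero, so $Y\ge1+g-15u>0$. If it has none, $Y=2+g$.

Among these chains, those that carry a load contribute at least
$\nu\Omega_0-O(1/n)$ to $\E Y$, by Lemma~\ref{lem:load}(ii). Those that
contain a gap contribute at least $\nu\Omega_2-\err$, by (\ref{eq:gapY}) and
Lemma~\ref{lem:gap}. These two classes are disjoint. By
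Corollary~\ref{cor:mid} and Lemma~\ref{lem:load}(i), the chains that contain
a middle set contribute at least
\[
\nu\,\Omega_1-\sum_{B\text{ heavy}}w(B)\Gamma(B)-O(1/n).
\]
Adding these bounds and applying Proposition~\ref{prop:count}, we obtain
\[
\E Y\ge\nu\,\Omega-\sum_{B\text{ heavy}}w(B)\Gamma(B)-\err\ge-Q-\err .
\]
Now (\ref{eq:reduce}) gives $\hb(\F)\le2+g+\err$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:main}.}
By the Chernoff bound, at most $2^{n+1}\exp(-2n^{1/3})$ subsets of $[n]$
have size differing from $n/2$ by more than $n^{2/3}$. This number is
$\err\nchn$. Delete these sets from a largest diamond-free family, and apply
Theorem~\ref{thm:lubell} and $|\F|\le\hb(\F)\nchn$ to what remains.
\qed

\section{Concluding Remarks}\label{sec:rem}

Diamond-free families can have Lubell function $2.25$ when the extreme levels
are allowed~\cite{GriLiLu}. Theorem~\ref{thm:lubell} confirms the suggestion
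of Griggs and Li~\cite{GriLi} that excluding small and large sets lowers this
value substantially. By Theorem~\ref{thm:Tom}, it cannot be lowered much
further.

Our argument is not exact on Tompkins's family. It uses only those chains
through a $k$-set of rank $k-2$ that enter from a set of rank $k-2$ and leave
to a set of rank $k-1$, and it makes no use of $k$-sets of smaller rank. The
unused chains account for most of the difference $2.1484-\tau$. We believe
that the lower bound is the truth.

\begin{conjecture}
$\pi(\D_2)=2+\frac{29}{135}\prod_{i\ge1}(1-4^{-i})$.
\end{conjecture}

A proof along the present lines would have to count exchanges of $j$
elements for every $j$, in order to produce the infinite product. It would
also have to explain why the parameters $p$ and $q$ should equal $1/4$
exactly. In Lemma~\ref{lem:ineq}, a value close to $1/4$ appears as the
solution of a real optimization problem, with no reference to a field.

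\begin{question}
Must a diamond-free family of asymptotically maximum size come, in the
neighborhood of a typical member, from a matroid representable over
$\mathbb{F}_4$?
\end{question}

\end{document}
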